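# A short proof of the Pistoia–Ricciardi bubble-tower theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia and Ricciardi constructed solutions of $-\Delta u=\rho(e^u-\tau e^{-\gamma u})$ on symmetric planar domains that concentrate, as $\rho\to0$, as a tower of $k$ bubbles of alternating sign. We give a short, self-contained proof. The scales of the bubbles are the corners of a broken line, and the linearized operator is approximately inverted by an explicit product formula. No compactness argument or nondegeneracy theorem is needed. The proof works for all $\gamma,\tau>0$ and under a weaker symmetry assumption.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain containing $0$, with Dirichlet Green function $G$. For $\gamma,\tau>0$ and small $\rho>0$, consider
$$
-\Delta u=\rho\,(e^u-\tau e^{-\gamma u})\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
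$$
For $j\ge1$ put
$$
a_j=\begin{cases}1,& j\text{ odd},\\ -\gamma,& j\text{ even},\end{cases}
\qquad \mu_j=\Big(1+\frac1\gamma\Big)j-\frac1\gamma,\qquad \beta_j=|a_j|\mu_j\ge1 .
$$
Fix $k\ge1$ and set
$$
m_+=8\pi\sum_{j\le k,\ j\text{ odd}}\mu_j,\qquad m_-=8\pi\sum_{j\le k,\ j\text{ even}}\mu_j .
$$
Summing these arithmetic progressions gives
$$
\begin{aligned}
&m_\pm=2\pi(k\pm1)\big[(1+\tfrac1\gamma)k+1-\tfrac1\gamma\big] &&(k\text{ odd}),\\
&m_+=4\pi k\big[(1+\tfrac1\gamma)\tfrac k2-\tfrac1\gamma\big],\quad m_-=4\pi k\big[(1+\tfrac1\gamma)\tfrac k2+1\big] &&(k\text{ even}).
\end{aligned}
$$

**Theorem.** *Let $\gamma,\tau>0$. Suppose that $\Omega$ is invariant under the rotation by $2\pi/N$ about $0$, where $N\ge2$ is an integer such that*
$$
\beta_j\notin N\mathbb Z\qquad(1\le j\le k). \tag{2}
$$
*Then for all small $\rho>0$, problem (1) has a solution $u_\rho\in C^\infty(\overline\Omega)$, invariant under this rotation, with the following properties as $\rho\to0$.*

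1. *$\rho e^{u_\rho}dx\rightharpoonup m_+\delta_0$ and $\rho\tau e^{-\gamma u_\rho}dx\rightharpoonup m_-\delta_0$ weakly as measures on $\overline\Omega$.*
2. *$u_\rho\to(m_+-m_-)\,G(\cdot,0)$ uniformly on compact subsets of $\overline\Omega\setminus\{0\}$.*
3. *There are $k$ concentric circles shrinking to $0$ such that $(-1)^{j-1}u_\rho\to+\infty$ uniformly on the $j$-th circle. In particular, $u_\rho$ changes sign if $k\ge2$.*

### The result of Pistoia and Ricciardi

Grossi and Pistoia [GP] constructed these solutions for $\gamma=\tau=1$ and $N=2$. The best previous result is Theorem 1.1 of Pistoia and Ricciardi [PR]. It gives invariant solutions with the limits in 1 and 2 for $\gamma,\tau\in(0,1]$ in the following two cases. Both satisfy (2), so our theorem contains theirs.

* **$\gamma\notin\mathbb Q$ and $N=2$.** Here $\beta_1=1$ and every other $\beta_j$ is irrational. Thus (2) holds for every $N\ge2$.
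* **$\gamma=m/n$ in lowest terms and $N=\operatorname{lcm}(2,m+n)$.** In fact (2) holds whenever $d=\gcd(N,m+n)>1$. Indeed, $(m+n)j-n$ equals $m\beta_j$ or $n\beta_j$. If $\beta_j\in N\mathbb Z$, then $d$ divides $n$, hence also $m$, which is impossible.

The word "sign-changing" in the statement of [PR] must be read as referring to $k\ge2$; see the remark at the end.

The proof in [PR] computes the scales from explicit recursions and estimates the error in $L^p$ on $k$ annuli. It then inverts the linearized operator by contradiction. That argument, parts of which are quoted from [GP], uses rescaling at every bubble, a compact weighted embedding, the nondegeneracy theorem of [DEM], and two families of test functions. The Moser–Trudinger inequality controls the nonlinear terms. Later constructions on pierced domains [F] and for Toda systems [HZ] follow the same general scheme. I know of no other proof of the theorem of [PR].

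### What is new

We keep the approximate solution of [GP, PR] and the use of a contraction. The analysis is replaced by three elementary observations.

* In the variable $t=\log|x|$, the tower is a smoothed broken line. This gives the scales and a pointwise error bound without solving any recursion (Section 2).
* In each Fourier mode, multiplying together the explicit factors that solve the one-bubble linearized equations gives an approximate solution for the whole tower. Its Wronskian is explicit and is bounded away from zero by (2). This yields an approximate Green function for all $k$ bubbles at once (Section 3).
* One function, a product of hyperbolic tangents, suffices to impose the boundary condition (Section 3).

All estimates are in supremum norms, so the nonlinear step is immediate. We use only Fourier series, basic facts about harmonic functions, standard elliptic regularity and the contraction principle.

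Several ingredients are classical. The logarithmic variable was used for towers of other equations in [DDM], and recently in [DGM]. Fourier modes and weighted supremum norms were used for ordinary Liouville bubbles in [BP]. The one-bubble linearized equation is the Pöschl–Teller equation [PT]. Replacing exponential potentials by reflecting walls is familiar from mathematical physics [DHN].

## 2. The approximate solution

Throughout, $\rho$ is small. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\Omega,\gamma,\tau,k,N$. "Invariant" means invariant under the rotation by $2\pi/N$. Put
$$
\ell=|\log\rho|,\qquad \varepsilon=\rho^{1/(2\max_{j\le k}\beta_j)}\ge\rho .
$$

Write $x=e^{t+i\theta}$ and $D=|x|^2\Delta=\partial_t^2+\partial_\theta^2$. The index $a$ ranges over $\{1,-\gamma\}$. With $c_1=1$ and $c_{-\gamma}=\gamma\tau$, equation (1) in $\Omega\setminus\{0\}$ reads
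$$
Du+\sum_a\frac1a F_a(u)=0,\qquad F_a(u)=\rho\,c_a\,e^{2t+au}. \tag{3}
$$

Let $Hv$ denote the harmonic function in $\Omega$ that equals $v$ on $\partial\Omega$. The operator $H$ preserves invariance. By the maximum principle and the interior gradient estimate,
$$
|Hv|\le\max_{\partial\Omega}|v|,\qquad |Hv(x)-Hv(0)|\le C|x|\max_{\partial\Omega}|v|. \tag{4}
$$
We have $2\pi G(\cdot,0)=Ht-t$, and we put $\kappa=(Ht)(0)$.

### A broken line

Define slopes $p_0=0$ and $p_j=-2(\beta_j+1)/a_j$. Then for all $j\ge1$,
$$
2+a_jp_{j-1}=2\beta_j,\qquad 2+a_jp_j=-2\beta_j. \tag{5}
$$
The first identity is clear for $j=1$. For $j\ge2$ it is equivalent to $\mu_j-\mu_{j-1}=1/|a_j|+1/|a_{j-1}|$, where both sides equal $1+1/\gamma$. It follows from (5) that
$$
p_j-p_{j-1}=-4\beta_j/a_j,\qquad -2\pi p_k=m_+-m_- . \tag{6}
$$

**Lemma 1.** *There is a continuous piecewise linear function $w(t)$, with corners $t_1<\dots<t_k<0$ and successive slopes $p_0,\dots,p_k$, such that $w=p_k(t-\kappa)$ for $t\ge t_k$ and the functions $E_a=F_a(w)$ satisfy*
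$$
E_{a_j}(t_j)=8\beta_j^2,\qquad E_a(t_j)\le C\rho\quad\text{for }a\ne a_j. \tag{7}
$$
*Moreover $|t_1|\le C\ell$, $\ e^{t_k}\le C\varepsilon$, and $e^{-|t_i-t_j|}\le C\varepsilon$ for $i\neq j$.*

*Proof.* We work from right to left. In this proof only, set $t_{k+1}=0$, and start with $w=p_k(t-\kappa)$ on $[0,\infty)$.

Suppose that $w$ is defined on $[t_{j+1},\infty)$, with $t_{j+1}\le0$ and $E_{a_j}(t_{j+1})\le C\rho$. This holds for $j=k$. Continue $w$ to the left with slope $p_j$. By (5), $\log E_{a_j}$ has slope $-2\beta_j$ on this piece. So $E_{a_j}$ reaches $8\beta_j^2$ at a point $t_j<t_{j+1}$, and
$$
e^{2\beta_j(t_j-t_{j+1})}\le C\rho .
$$
Since $t_j<0$ and $\rho$ is small, the equality $E_{a_j}(t_j)=8\beta_j^2$ forces $a_jw(t_j)>0$. The other value of $a$ has the opposite sign, so $aw(t_j)<0$ and $E_a(t_j)\le C\rho$. This proves (7) and allows the next step. After reaching $t_1$, continue with slope $0$.

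The displayed inequality gives the last two bounds of the lemma. Each step solves a linear equation with fixed coefficients, so $t_j$ and $w(t_j)$ are fixed affine functions of $\log\rho$. Hence $|t_1|\le C\ell$. ∎

For $1\le j\le k$ define
$$
\eta_j=e^{-2\beta_j|t-t_j|},\qquad
V_j=\frac{8\beta_j^2\eta_j}{(1+\eta_j)^2}=\frac{2\beta_j^2}{\cosh^2\beta_j(t-t_j)},
$$
and put
$$
V^a=\sum_{j:\,a_j=a}V_j,\qquad V=\sum_jV_j,\qquad \omega=\min\{1,e^{2(t-t_1)}\}.
$$
By (5) and (7),
$$
E_{a_j}=8\beta_j^2\eta_j\quad\text{on the two linear pieces adjacent to }t_j. \tag{8}
$$
Since $\beta_j\ge1$, we also have
$$
\eta_j\le\omega,\qquad |x|\,\eta_j\le e^{t_j}\omega\le C\varepsilon\omega. \tag{9}
$$
If $t_j$ is a corner nearest to $t$, then
$$
\eta_i(t)\le C\varepsilon\,\omega(t)\quad\text{for all }i\ne j. \tag{10}
$$
Indeed, for $t\ge t_1$ we have $\omega=1$ and $2|t-t_i|\ge|t_i-t_j|$. For $t\le t_1$ we have $j=1$ and $\eta_i\le e^{2(t_1-t_i)}\omega$. Consequently, for all $t$,
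$$
V\le C\omega,\qquad |x|V\le C\varepsilon\omega,\qquad V_iV_j\le C\varepsilon\omega\quad(i\ne j). \tag{11}
$$

### Smoothing the corners

Set
$$
W=w-\sum_j\frac2{a_j}\log(1+\eta_j),\qquad U=W-HW .
$$
We have $\log(1+\eta_j)=\log\big(2\cosh\beta_j(t-t_j)\big)-\beta_j|t-t_j|$. By (6) the corners cancel, so $W+\sum_j\frac2{a_j}\log\cosh\beta_j(t-t_j)$ is affine in $t$. Therefore
$$
DU=-\sum_a\frac1aV^a. \tag{12}
$$
The function $U$ is invariant and vanishes on $\partial\Omega$. For each $\rho$ it is bounded, since $p_0=0$.

By (9), $W=p_k(t-\kappa)+O(\varepsilon)$ on $\partial\Omega$. Hence (4) gives
$$
HW=p_k(Ht-\kappa)+O(\varepsilon)=O(|x|+\varepsilon). \tag{13}
$$
Together with (6) and (9), this yields
$$
U=(m_+-m_-)\,G(\cdot,0)+O(\varepsilon/|x|)\qquad\text{for }t\ge t_k. \tag{14}
$$

**Lemma 2.** *The errors $R_a=F_a(U)-V^a$ satisfy $|R_a|\le C\varepsilon\omega$ in $\Omega\setminus\{0\}$.*

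*Proof.* Let $t_j$ be a corner nearest to $t$. By (10), $V_i=O(\varepsilon\omega)$ for all $i\neq j$. By (10) and (13),
$$
U=w-\frac2{a_j}\log(1+\eta_j)+O(|x|+\varepsilon).
$$
Thus (8) and (11) give
$$
F_{a_j}(U)=V_j\,e^{O(|x|+\varepsilon)}=V_j+O(\varepsilon\omega),
$$
which is the claim for $a=a_j$.

For $a\ne a_j$ we have $F_a(U)\le CE_a$, so it suffices to show that $E_a\le C\varepsilon\omega$.

* If $t\le t_1$, then $E_a=E_a(t_1)\,\omega\le C\rho\omega$ by (7).
* If $t_1<t<t_k$, then $t$ lies between $t_j$ and a neighbouring corner $t_i$, and $a=a_i$. Apply (8) and (10).
* If $t\ge t_k$, then $a=a_{k+1}$ and $\omega=1$. By (5), $E_a\le C\rho e^{2\beta_{k+1}t}\le C\rho$ in $\Omega$. ∎

## 3. An explicit approximate inverse

Let $L=D+V$, acting on distributions in $\Omega\setminus\{0\}$. Let $X$ be the Banach space of invariant measurable real functions $h$ on $\Omega$ with
$$
\|h\|=\|h/\omega\|_{L^\infty(\Omega)}<\infty .
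$$

**Proposition 3.** *There is a linear map $S$, from $X$ to the bounded continuous invariant functions on $\overline\Omega\setminus\{0\}$ that vanish on $\partial\Omega$, such that*
$$
\|Sh\|_\infty\le C\ell^2\|h\|,\qquad \|LSh-h\|\le C\varepsilon\ell^2\|h\| .
$$

*Proof.* **Step 1: the product formula.** On the Fourier mode $e^{i\nu\theta}$, the operator $L$ acts as $L_\nu=\partial_t^2-\nu^2+V$. Put $b_j=\beta_j\tanh\beta_j(t-t_j)$, so that
$$
b_j'=\beta_j^2-b_j^2=\tfrac12V_j,\qquad b_j''=-V_jb_j .
$$
For real $\nu$ define
$$
q_\nu=\prod_{j=1}^k(\nu-b_j),\qquad y_\nu=e^{\nu t}q_\nu .
$$
The factor $f=\nu-b_j$ solves $f''+2\nu f'+V_jf=0$. So when we apply the product rule, only the cross terms survive:
$$
L_\nu y_\nu=e^{\nu t}r_\nu,\qquad r_\nu=\frac12\sum_{i<j}V_iV_j\prod_{l\ne i,j}(\nu-b_l). \tag{15}
$$
Both $q_\nu$ and $r_\nu$ are polynomials in $\nu$ of degree at most $k$. The coefficients of $q_\nu$ are $O(1)$. Those of $r_\nu$ are $O(\varepsilon\omega)$, by (11).

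The product rule also gives the Wronskian:
$$
y_\nu'y_{-\nu}-y_\nu y_{-\nu}'=2\nu P_\nu,\qquad
P_\nu=\prod_j(b_j^2-\nu^2)+\sum_jb_j'\prod_{l\ne j}(b_l^2-\nu^2). \tag{16}
$$
Now expand
$$
\prod_j(\beta_j^2-\nu^2)=\prod_j\big((b_j^2-\nu^2)+b_j'\big).
$$
The terms with at most one factor $b_j'$ add up to $P_\nu$. Every other term contains some $V_iV_j$ with $i\ne j$. Hence
$$
P_\nu(t)=\prod_j(\beta_j^2-\nu^2)+O\big(\varepsilon(1+|\nu|)^{2k}\big).
$$
By (2), $|\beta_j^2-\nu^2|\ge C^{-1}(1+|\nu|)^2$ for all $\nu\in N\mathbb Z$. Therefore
$$
|P_\nu(t)|\ge C^{-1}(1+|\nu|)^{2k}\qquad(\nu\in N\mathbb Z,\ t\in\mathbb R). \tag{17}
$$

**Step 2: variation of constants.** For positive $\nu\in N\mathbb Z$ put
$$
K_\nu(t,s)=-\frac{y_\nu(\min\{t,s\})\;y_{-\nu}(\max\{t,s\})}{2\nu P_\nu(s)} .
$$
For the mode $\nu=0$, let a dot denote $\partial_\nu$ at $\nu=0$, so that $\dot y=tq_0+\dot q$. Differentiating (15) and (16) gives
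$$
L_0\dot y=tr_0+\dot r,\qquad \dot y'y_0-\dot y\,y_0'=P_0 .
$$
Put $K_0(t,s)=0$ for $t\le s$, and for $t>s$ put
$$
K_0(t,s)=\frac{\dot y(t)y_0(s)-y_0(t)\dot y(s)}{P_0(s)}
=\frac{(t-s)q_0(t)q_0(s)+\dot q(t)q_0(s)-q_0(t)\dot q(s)}{P_0(s)} .
$$
Each $K_\nu$ is continuous. By the Wronskian identities, $\partial_tK_\nu$ jumps by exactly $1$ at $t=s$. Thus
$$
L_\nu K_\nu(\cdot,s)=\delta_s+\widetilde K_\nu(\cdot,s),
$$
where $\widetilde K_\nu$ is obtained from $K_\nu$ by replacing $q$ with $r$ in the factors evaluated at $t$. From (17) and the bounds on the coefficients of $q_\nu$ and $r_\nu$, we get
$$
|K_\nu|\le Cg_\nu,\qquad|\widetilde K_\nu|\le C\varepsilon\,\omega(t)\,g_\nu,
$$
where
$$
g_0(t,s)=(1+t-s)\mathbf 1_{\{t>s\}},\qquad g_\nu(t,s)=\nu^{-1}e^{-\nu|t-s|}\quad(\nu>0).
$$
On $\overline\Omega\setminus\{0\}$ we have $t\le C$. Since also $|t_1|\le C\ell$, it follows that
$$
\sum_{\nu\in N\mathbb Z}\int_{\mathbb R}g_{|\nu|}(t,s)\,\omega(s)\,ds
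\le\int_{-\infty}^t(1+t-s)\,\omega(s)\,ds+\sum_{\nu\ne0}\frac2{\nu^2}\le C\ell^2. \tag{18}
$$

Extend $h\in X$ by zero outside $\Omega$, and let $h_\nu(s)$ be its Fourier coefficients in $\theta$. They satisfy $|h_\nu|\le\|h\|\omega$, and by invariance they vanish unless $\nu\in N\mathbb Z$. Define
$$
Th=\sum_{\nu\in N\mathbb Z}e^{i\nu\theta}\int_{\mathbb R}K_{|\nu|}(t,s)\,h_\nu(s)\,ds .
$$
The terms with $\nu\neq0$ are $O(\nu^{-2}\|h\|)$. So the series converges uniformly, and $Th$ is real, continuous and invariant.

We may apply $L$ term by term in the sense of distributions. The Fourier series of $h$ converges to $h$ in $L^2_{\rm loc}$, so $LTh-h$ is the same series with $\widetilde K$ in place of $K$. By (18), on $\Omega\setminus\{0\}$,
$$
\|Th\|_\infty\le C\ell^2\|h\|,\qquad\|LTh-h\|\le C\varepsilon\ell^2\|h\|. \tag{19}
$$

**Step 3: the boundary condition.** The function
$$
Z=\prod_j\tanh\beta_j(t-t_j)
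$$
is a fixed multiple of $y_0$, so $\|LZ\|\le C\varepsilon$ by (15). Also $|Z|\le1$, and $Z\ge\frac12$ on $\partial\Omega$ because $t_k\to-\infty$. Hence $HZ(0)\ge\frac12$. Define
$$
\lambda=\frac{H(Th)(0)}{HZ(0)},\qquad v=Th-\lambda Z,\qquad Sh=v-Hv .
$$
Then $Sh=0$ on $\partial\Omega$. By (4) and (19), each of $|\lambda|$, $\|v\|_\infty$ and $\|Sh\|_\infty$ is at most $C\ell^2\|h\|$.

The choice of $\lambda$ gives $Hv(0)=0$, so $|Hv|\le C\ell^2\|h\|\,|x|$ by (4). Finally,
$$
LSh-h=(LTh-h)-\lambda LZ-V\,Hv .
$$
Each of the three terms has norm at most $C\varepsilon\ell^2\|h\|$. For the last one we use $|x|V\le C\varepsilon\omega$ from (11). ∎

## 4. Proof of the theorem

**Existence.** By (12), equation (3) for $u=U+\phi$ is $L\phi+Q(\phi)=0$, where
$$
Q(\phi)=\sum_a\frac1a\Big[R_ae^{a\phi}+V^a\big(e^{a\phi}-1-a\phi\big)\Big].
$$
For invariant $\phi,\psi$ bounded by $1$, Lemma 2 and (11) give
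$$
\|Q(0)\|\le C\varepsilon,\qquad
\|Q(\phi)-Q(\psi)\|\le C\big(\varepsilon+\|\phi\|_\infty+\|\psi\|_\infty\big)\|\phi-\psi\|_\infty .
$$
On the ball $\|h\|\le\sqrt\varepsilon$ of $X$, consider the map
$$
\Phi(h)=h-LSh-Q(Sh).
$$
By Proposition 3, $\|Sh\|_\infty\le C\ell^2\sqrt\varepsilon\le1$ on this ball, and $\Phi$ has Lipschitz constant at most $C\ell^4\sqrt\varepsilon\le\frac12$. Also $\|\Phi(0)\|\le C\varepsilon\le\frac12\sqrt\varepsilon$. So $\Phi$ is a contraction of the ball, and its fixed point satisfies $\|h\|\le2\|\Phi(0)\|\le C\varepsilon$.

Put $u_\rho=U+Sh$. This function is bounded and invariant, vanishes on $\partial\Omega$, and solves the equation in $\Omega\setminus\{0\}$. Moreover,
$$
\|u_\rho-U\|_\infty\le C\varepsilon\ell^2. \tag{20}
$$
The right-hand side of (1) is bounded for each $\rho$. The difference between $u_\rho$ and the Green potential of that right-hand side is bounded, harmonic in $\Omega\setminus\{0\}$, and zero on $\partial\Omega$. Its singularity at $0$ is removable, so it vanishes. Thus $u_\rho$ solves (1) in all of $\Omega$, and $u_\rho\in C^\infty(\overline\Omega)$ by elliptic regularity.

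**Property 1.** Since $dx=e^{2t}dt\,d\theta$, Lemma 2 and (20) give
$$
\rho\,c_ae^{au_\rho}\,dx=F_a(u_\rho)\,dt\,d\theta=\big(V^a+O(\varepsilon\ell^2\omega)\big)\,dt\,d\theta .
$$
We have $\int_\Omega\omega\,dt\,d\theta\le C\ell$, so the error has total mass $O(\varepsilon\ell^3)\to0$. Since $\int_{\mathbb R}V_j\,dt=4\beta_j$ and $t_j\to-\infty$, the measure $V_j\,dt\,d\theta$ converges to $8\pi\beta_j\delta_0=8\pi|a_j|\mu_j\delta_0$. Summing over the $j$ with $a_j=a$ and dividing by $|a|$ gives the two limits.

**Property 2.** This follows from (14) and (20).

**Property 3.** On the circle $|x|=e^{t_j}$ we have $u_\rho=w(t_j)+O(1)$. By (7), $a_jw(t_j)=\ell-2t_j+O(1)\to+\infty$. ∎

**Remark (the case $k=1$).** If $k=1$, then $m_-=0$. For $\tau\le1$ and small $\rho$, no solution $u$ of (1) for which $g=\rho\tau e^{-\gamma u}$ satisfies $\int_\Omega g\le\pi/\gamma$ can change sign. So the restriction of the sign change to $k\ge2$ is necessary.

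To see this, let $v=\max\{-u,0\}$. Then
$$
v(x)\le\int_\Omega G(x,y)g(y)\,dy\le\frac1{2\pi}\int_\Omega\log\frac{\operatorname{diam}\Omega}{|x-y|}\,g(y)\,dy .
$$
Jensen's inequality gives $\int_\Omega e^{2\gamma v}\le C$, as in [BM]. Testing (1) with $v$, we obtain
$$
\int_\Omega|\nabla v|^2=\rho\int_\Omega(\tau e^{\gamma v}-e^{-v})\,v\le(1+\gamma)\rho\int_\Omega e^{\gamma v}v^2\le C\rho\|v\|_{L^4}^2\le C\rho\int_\Omega|\nabla v|^2 .
$$
Hence $v=0$ for small $\rho$.

## References

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.

[BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. Partial Differential Equations 6 (1998), 1–38.

[DDM] M. del Pino, J. Dolbeault, M. Musso, *"Bubble-tower" radial solutions in the slightly supercritical Brezis–Nirenberg problem*, J. Differential Equations 193 (2003), 280–306.

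[DEM] M. del Pino, P. Esposito, M. Musso, *Nondegeneracy of entire solutions of a singular Liouville equation*, Proc. Amer. Math. Soc. 140 (2012), 581–588.

[DGM] M. del Pino, I. Guerra, M. Musso, *A supercritical problem in dimension two*, arXiv:2609.22413.

[DHN] T. Damour, M. Henneaux, H. Nicolai, *Cosmological billiards*, Classical Quantum Gravity 20 (2003), R145–R200.

[F] P. Figueroa, *Sign-changing bubble tower solutions for sinh-Poisson type equations on pierced domains*, arXiv:2301.01845.

[GP] M. Grossi, A. Pistoia, *Multiple blow-up phenomena for the sinh-Poisson equation*, Arch. Ration. Mech. Anal. 209 (2013), 287–320.

[HZ] Z. Hu, M. Zhu, *Blow-up solutions for general Toda systems on Riemann surfaces*, arXiv:2602.04777.

[PR] A. Pistoia, T. Ricciardi, *Sign-changing tower of bubbles for a sinh-Poisson equation with asymmetric exponents*, Discrete Contin. Dyn. Syst. 37 (2017), 5651–5692; arXiv:1606.07724.

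[PT] G. Pöschl, E. Teller, *Bemerkungen zur Quantenmechanik des anharmonischen Oszillators*, Z. Phys. 83 (1933), 143–151.
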